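# A short proof that connected representable quasi-graphic matroids are frame or lifted-graphic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geelen, Gerards and Whittle proved that every 3-connected representable quasi-graphic matroid is a frame matroid or a lifted-graphic matroid. We give a one-page proof from the definitions, using elementary linear algebra. It applies to every connected representable quasi-graphic matroid and works directly with any given framework.

## 1. Introduction

Graphs and matroids are finite. Graphs may have loops and parallel edges, and a *link* is an edge that is not a loop. Following Geelen, Gerards and Whittle [3], a graph $G$ is a *framework* for a matroid $M$ if

1. $E(G)=E(M)$;
2. $r_M(E(H))\le |V(H)|$ for each component $H$ of $G$;
3. for each vertex $v$, no link incident with $v$ lies in $\operatorname{cl}_M(E(G-v))$; and
4. for each circuit $C$ of $M$, the subgraph $G[C]$ has at most two components.

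A matroid is *quasi-graphic* if it has a framework. This class contains the following two classes, studied by Zaslavsky [6].

- $M$ is a *frame matroid* if $M=M'\setminus V$, where $V$ is a basis of a matroid $M'$ and each element of $M'$ is spanned by at most two elements of $V$.
- $M$ is a *lift* of the cycle matroid $M(G)$ if some matroid $M'$ has an element $z$ with $M'\setminus z=M$ and $M'/z=M(G)$. A lift of a cycle matroid is called *lifted-graphic*.

**Theorem 1.** *Let $M$ be a connected matroid that is representable over a field, and let $G$ be a framework for $M$. Then $M$ is a frame matroid or a lift of $M(G)$.*

Every 3-connected matroid is connected. So Theorem 1 contains the main theorem of [3], Theorem 1.4 there: *every 3-connected representable quasi-graphic matroid is a frame matroid or a lifted-graphic matroid.*

### Previous proofs

I know of two earlier proofs.

Geelen, Gerards and Whittle [3] first use 3-connectivity to replace the given framework by a *strong* one. This is a connected framework in which $E(G-v)$ spans a hyperplane for every vertex $v$. Each vertex then determines a vector, up to scaling, in the row space of the representation. They compare the span of these vectors with the whole row space, and finish with a theorem of Seymour [5] that characterizes graphic matroids. The final comparison is short, but it rests on seventeen preliminary results: 2.1–2.9, 3.3–3.8, 4.2 and 8.1, in the numbering of the corrected arXiv version.

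Bowler, Funk and Slilaty [1] gave a proof that does not require 3-connectivity. They obtain it as an application of their structure theory, which describes connected quasi-graphic matroids by bracelet functions and by proper tripartitions of the cycles of a graph.

### What is new

The contribution here is the proof; the frame-or-lifted-graphic dichotomy for connected matroids is already in [1]. We keep the idea from [3] of taking one row vector per vertex and comparing ranks. We show that this can be done on the given framework, with none of the preparatory theory. Three observations replace that theory.

| Needed in [3] | Used here instead |
|---|---|
| Reduction to a connected framework, using minors of frameworks and a classification of circuits | A dimension count giving $r(M)\le r(M(G))+1$ (Step 1) |
| 2-connectivity of the framework, and an extremal argument that modifies it into a strong one | A generic vector at each vertex, over an infinite field (Step 2) |
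| Seymour's theorem, applied to a second matroid with the same framework | One linear relation among the rows, which rescales them into an incidence matrix (Step 3) |

The rescaling in Step 3 is the matrix form of switching a balanced gain graph; see [7]. No result from [1], [3], [5], [6] or [7] is used in the proof.

Besides linear algebra, we need only the following textbook facts [4].

- Any two distinct elements of a connected matroid lie in a common circuit.
- The column matroid of a matrix depends only on its row space. It is unchanged by extending the field or by multiplying columns by nonzero scalars.
- A unit column is contracted by deleting it together with the row of its nonzero entry.
- A signed incidence matrix of $G$ represents $M(G)$ over every field.

## 2. Proof of Theorem 1

We may assume that $M$ is nonempty and that $G=(V,E)$ has no isolated vertices. Let $G_1,\dots,G_c$ be the components of $G$, and put $n=|V|$ and $r=r(M)$.

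Let $A$ represent $M$ over a field $F$. We regard $A$ as a matrix over the infinite field $K=F(t)$. Write $A_e$ for its column indexed by $e$, and $R\subseteq K^E$ for its row space. Thus $\dim R=r$.

**Step 1: $r\le n-c+1$.**

Let $W_i$ be the span of the columns indexed by $E(G_i)$. For each $i>1$, since $M$ is connected, some circuit $C$ meets both $E(G_1)$ and $E(G_i)$. By (4), it meets no other component. Write $\sum_{e\in C}\lambda_eA_e=0$ with every $\lambda_e\ne0$. The vector $\sum_{e\in C\cap E(G_1)}\lambda_eA_e$ lies in $W_1\cap W_i$, and it is nonzero because proper subsets of $C$ are independent. Hence, by (2),

$$
r=\dim(W_1+\dots+W_c)\le \dim W_1+\sum_{i=2}^c(\dim W_i-1)\le n-c+1 .
$$

**Step 2: choose a generic row at each vertex.**

For $v\in V$, let $R_v$ be the space of vectors in $R$ that vanish on $E(G-v)$. Let $e$ be a link at $v$. By (3), some linear functional vanishes on the columns indexed by $E(G-v)$ but not on $A_e$. Applying it to all the columns gives a vector of $R_v$ that is nonzero at $e$. So $\{y\in R_v:y(e)=0\}$ is a proper subspace of $R_v$.

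A vector space over an infinite field is not a finite union of proper subspaces. We can therefore choose $b_v\in R_v$ that is nonzero on *every* link at $v$.

Let $B$ be the $V\times E$ matrix with rows $b_v$. The column of a link is nonzero exactly at its two ends. The column of a loop has at most one nonzero entry.

**Step 3: compare ranks.**

If $\operatorname{rank}B=r$, then $B$ has row space $R$ and so represents $M$. Each column of $B$ is spanned by at most two unit vectors, so the matrix $[\,I\mid B\,]$ shows that $M$ is a frame matroid.

Otherwise, Step 1 gives

$$
\operatorname{rank}B\le r-1\le n-c. \tag{$*$}
$$

So the space of relations $N=\{a\in K^V:\sum_v a_vb_v=0\}$ has dimension at least $c$. For $a\in N$ and a link $e=uv$, we have

$$
a_ub_u(e)+a_vb_v(e)=0,
$$

and so $a_u=0$ if and only if $a_v=0$. Thus, on each component of $G$, the vector $a$ is either identically zero or nowhere zero.

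Evaluation at one chosen vertex of each component is therefore an injective linear map $N\to K^c$. Since $\dim N\ge c$, it is bijective. It follows that $\operatorname{rank}B=n-c$, so equality holds throughout $(*)$. It also follows that $N$ contains a nowhere-zero vector $a$, namely the preimage of $(1,\dots,1)$.

Let $D$ be the matrix with rows $a_vb_v$. Each column of $D$ sums to zero. Hence the column of a loop is zero, and the column of a link has exactly two nonzero entries, which are at its ends and are negatives of each other. Up to column scaling, $D$ is a signed incidence matrix of $G$, so it represents $M(G)$.

The rows of $D$ lie in $R$ and have rank $r-1$, so together with one more vector $y\in R$ they span $R$. Let $M'$ be the matroid represented by

$$
\begin{pmatrix} D&0\\ y&1\end{pmatrix},
$$

and let $z$ index the last column. Then $M'\setminus z=M$ and $M'/z=M(G)$. ∎

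## 3. Two complements

The proof of Theorem 1 is complete. This section records two further consequences of the argument.

First, connectivity of $M$ and axioms (2) and (4) were used only in Step 1. Since $r(M(G))=n-c$, Steps 2 and 3 prove the following.

**Corollary 2.** *Let $M$ be a representable matroid and let $G$ be a graph satisfying (1) and (3). If $r(M)\le r(M(G))+1$, then $M$ is a frame matroid or a lift of $M(G)$.*

For a connected framework, the rank hypothesis is just (2). So Theorem 1 also holds when $G$, rather than $M$, is assumed connected.

Second, as Funk, Pivotto and Slilaty point out [2], the proof in [3] also describes the given representation over the given field. The field extension in our proof does not lose this information.

**Corollary 3.** *Let $A$ represent a connected matroid $M$ over a field $F$, and let $G=(V,E)$ be a framework for $M$. Then $A$ has the same row space as a matrix over $F$ of one of the following kinds:*

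*(a) a $V\times E$ matrix in which each column $e$ is zero outside the ends of $e$;*

*(b) a representation of $M(G)$ with one row appended.*

*Proof.* We keep the assumptions and notation of Section 2; isolated vertices can be given zero rows. The spaces $R$ and $R_v$ are defined by linear equations over $F$, so they have bases in $F^E$. Moreover, $R\cap F^E$ is the row space of $A$ over $F$.

Suppose that some choice of vectors $y_v\in R_v$, one for each vertex, spans $R$. Then the matrix with rows $y_v$ has a nonzero $r\times r$ minor. A determinant is linear in each of its rows, so we may replace each $y_v$ in turn by a vector of $R_v\cap F^E$ while keeping this minor nonzero. This gives (a).

Suppose now that no choice spans $R$. Then Step 3 produces the matrix $D$, whose row space $S$ is a hyperplane of $R$. The rows of $D$ sum to zero, so any $n-1$ of them span $S$. If some $R_v$ contained a vector outside $S$, then substituting it for row $v$ of $D$ would give a choice that spans $R$. Hence $S=\sum_vR_v$, and so $S$ has a basis in $F^E$. The matrix with this basis as its rows represents $M(G)$. Appending a row of $A$ that lies outside $S$ gives (b). ∎
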